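\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inverse Scattering at Fixed Energy with Two Partial Waves\\ in de Sitter-Reissner-Nordstr\"om Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study massless Dirac fields outside a de Sitter-Reissner-Nordstr\"om black hole at a fixed energy $\lambda\neq0$. Daud\'e and Nicoleau recovered the parameters $M,Q^2,\Lambda$ from reflection coefficients known on an infinite set of angular momenta satisfying the M\"untz condition. We show that two consecutive partial wave scattering matrices $S(\lambda,n)$, $S(\lambda,n+1)$, with $n$ large, single out a given black hole among all the others. So do three consecutive values of any one of the coefficients $T$, $L$, $R$. The numbers two and three are optimal. We also show that an absolute number of moduli $|T(\lambda,n)|$, at arbitrary large angular momenta, is enough. In particular the greybody factors on any infinite set determine the black hole, which answers the open question of uniqueness from the transmission coefficients. The proofs rest on a complexification of the radial variable, a WKB estimate valid on the whole parameter space, and a monotonicity property of elliptic integrals.
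\end{abstract}

\section{Introduction}

A charged static black hole in an expanding universe is described by three numbers, and it is natural to try to read them off the waves it scatters. This was done at high energies in \cite{DN0}, and at a single energy in \cite{DN}. The fixed energy result and its extensions \cite{DGN,Go,DN2} use infinitely many partial waves. Daud\'e and Nicoleau remark in \cite{DN} that fewer data should suffice for three unknowns. The purpose of this paper is to find how many partial waves are needed.

\subsection{de Sitter-Reissner-Nordstr\"om black holes}

The exterior of a de Sitter-Reissner-Nordstr\"om (dS-RN) black hole is $\R_t\times(r_-,r_+)_r\times S^2$ with the metric
$$
g=F\,dt^2-F^{-1}dr^2-r^2d\omega^2,\qquad F(r)=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac\Lambda3r^2 .
$$
Here $M,\Lambda>0$, and the quartic $\Pi=r^2F$ has four real roots $r_n<0\le r_c<r_-<r_+$. The case $Q=0$, where $r_c=0$, is allowed. The surface gravities of the two horizons are $\kappa_\pm=\frac12F'(r_\pm)$. The Regge-Wheeler variable $x\in\R$ is defined, up to an additive constant, by $dx=dr/F$. We identify black holes with the same $(M,Q^2,\Lambda)$.

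\subsection{The scattering matrix and statement of the results}

We follow the conventions of \cite{DN}. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. At energy $\lambda$ and angular momentum $n\in\N^*$, the massless Dirac equation reduces to
\begin{equation}\label{Dirac}
\big[-i\sigma_3\partial_x-n\,a(x)\sigma_1\big]\psi=\lambda\psi,\qquad a=\sqrt F/r .
\end{equation}
Let $F_L$ and $F_R$ be the matrix solutions asymptotic to $e^{i\lambda x\sigma_3}$ at $+\infty$ and $-\infty$ respectively. The partial wave scattering matrix is the unitary matrix $S(\lambda,n)$ given by
$$
F_R^{-1}F_L=\begin{pmatrix}a_{L1}&a_{L2}\\a_{L3}&a_{L4}\end{pmatrix},\qquad
S(\lambda,n)=\begin{pmatrix}T&R\\L&T\end{pmatrix}=\frac1{a_{L1}}\begin{pmatrix}1&-a_{L2}\\a_{L3}&1\end{pmatrix}.
$$
A translation of $x$ leaves $T$ unchanged and multiplies $L$ and $R$ by opposite phases. The data of two black holes are therefore compared through the equalities
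$$
(T_j)\ \ T(\lambda,j)=\tilde T(\lambda,j),\qquad
(L_j)\ \ L(\lambda,j)=e^{-2i\lambda c}\tilde L(\lambda,j),\qquad
(R_j)\ \ R(\lambda,j)=e^{2i\lambda c}\tilde R(\lambda,j),
$$
where $c\in\R$ is unknown but does not depend on $j$.

Theorem 1.1 of \cite{DN} states that, for $\lambda\ne0$, the two black holes coincide if one of these equalities holds on a set $\mathcal L\subset\N^*$ with $\sum_{j\in\mathcal L}1/j=\infty$. Daud\'e, Gobin and Nicoleau \cite{DGN} later pointed out that the proof is incomplete in the case of $T$. They obtained that case under additional hypotheses on $L$ and on $\kappa_\pm$. The determination of $M,Q,\Lambda$ from the transmission coefficient is listed as an open problem in \cite{Go}. Our main result is the following.

\begin{theorem}\label{Main}
Let $\lambda\neq0$ and let $\K$ be a compact set of dS-RN black holes, for instance a single one. There exists $n_0=n_0(\K,\lambda)$ with the following property. Let $(M,Q,\Lambda)\in\K$, and let $(\tilde M,\tilde Q,\tilde\Lambda)$ be an arbitrary dS-RN black hole. Let $n,n'\ge n_0$ with $n'\notin\{n,n+1\}$, and assume one of the following:
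\begin{enumerate}
\item[(i)] $(T_j)$ holds for $j=n,n+1,n'$;
\item[(ii)] $(L_j)$ holds for $j=n,n+1,n'$;
\item[(iii)] $(R_j)$ holds for $j=n,n+1,n'$;
\item[(iv)] $(T_j)$, $(L_j)$ and $(R_j)$ hold for $j=n,n+1$.
\end{enumerate}
Then $M=\tilde M$, $Q^2=\tilde Q^2$ and $\Lambda=\tilde\Lambda$.
\end{theorem}

The phases can be dropped, and the angular momenta placed anywhere beyond the threshold, if a few more are used.

\begin{theorem}\label{Phaseless}
There is an absolute constant $N$ with the following property. For $\lambda$ and $\K$ as above, there exists $n_0$ such that a black hole of $\K$ and an arbitrary dS-RN black hole coincide as soon as $|T(\lambda,j)|=|\tilde T(\lambda,j)|$ for $N$ distinct integers $j\ge n_0$.

In particular, the greybody factors $|T(\lambda,j)|^2$ on any infinite set $\mathcal L\subset\N^*$ determine $M,Q^2,\Lambda$.
\end{theorem}

The number of partial waves in Theorem \ref{Main} cannot be lowered.

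\begin{theorem}\label{Optimal}
Let $\lambda\ne0$.
\begin{enumerate}
\item[(a)] For every $n$, every nonempty open set of parameters contains two distinct black holes satisfying $(T_n)$, $(L_n)$ and $(R_n)$.
\item[(b)] There are a compact set $\K$ and an integer $n_1$ such that, for all $n'>n\ge n_1$ and each $Z\in\{T,L,R\}$, two distinct black holes of $\K$ satisfy $(Z_n)$ and $(Z_{n'})$.
\end{enumerate}
\end{theorem}

We add some comments.

\medskip
1) Since $|T|^2+|L|^2=|T|^2+|R|^2=1$, Theorem \ref{Phaseless} contains the three cases of \cite[Theorem 1.1]{DN}. Our results use the explicit form of $a$. They say nothing about the general potentials also covered by \cite{DN,DGN}, for which the M\"untz condition, taken from Ramm \cite{Ra}, may well be needed.

2) Nothing is assumed about the second black hole. It may be arbitrarily large or small, or arbitrarily close to extremality. General finite measurement theorems such as \cite{AS,Ca} start from uniqueness for the full data and confine both unknowns to a compact set. The recovery of black hole parameters from quasinormal modes in \cite{UW,Li} is local as well.

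3) The threshold $n_0$ depends on the first black hole and is not explicit. We do not know whether it can be removed. The constant $N$ comes from Hilbert's basis theorem, and we do not know its best value.

\subsection{Overview of the proof}

We continue the equation to complex values of the Liouville variable $X=\int_{-\infty}^xa$, in which it is periodic. Its Floquet discriminant is an affine function of $G=|T|^{-2}-1$. This is an instance of the known relation between greybody factors and monodromy \cite{CLMR,NC,CN}. It leads to an expansion
$$
\log G=2An-B+c_1n^{-1}+\cdots,
$$
while the phases of $T,L,R$ grow like $\log n$, at rates given by the surface gravities. The leading terms were computed in \cite{DN}. The heart of the matter is that $A,B,c_1$ and any one of these rates define an injective immersion of the parameter space. With the whole matrix $S$, the phases already give $B$, and this is why two partial waves are then enough.

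These expansions are not uniform in the parameters, so a very different black hole could imitate the data. We exclude this by a complex WKB argument, along the curves where $a^2<0$, in which all the constants are absolute.

Section \ref{Direct} describes the parameter space and the direct problem. Section \ref{Complex} introduces the discriminant, and Section \ref{Asymptotics} derives the expansions. Section \ref{Apriori} contains the uniform estimate, and Section \ref{Invariants} the injectivity. The three theorems are proved in Section \ref{Inverse}.

\section{The direct problem}\label{Direct}

Changing $\lambda$ into $-\lambda$ changes $(T,L,R)$ into $(\bar T,-\bar L,-\bar R)$. For $\lambda>0$, the data of $(M,Q,\Lambda)$ at energy $\lambda$ are those of $(\lambda M,\lambda Q,\Lambda/\lambda^2)$ at energy $1$. \emph{From now on we take $\lambda=1$.} We write $z$ for the angular momentum, which need not be an integer, and we set
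$$
\e=\Lambda/3,\qquad \mu_\pm=1/|\kappa_\pm|,\qquad A=\int_\R a\,dx,\qquad \rho=1/a .
$$

\subsection{The parameter space}

Let $\hat r_j=\sqrt\e\,r_j$ and
$$
\alpha_1=\hat r_++\hat r_-,\qquad \alpha_2=\hat r_++\hat r_c,\qquad \alpha_3=\hat r_-+\hat r_c,\qquad \xi_i=\alpha_i^2 .
$$
Since $\sum\hat r_j=0$, we have $2\hat r_\pm=\alpha_1\pm(\alpha_2-\alpha_3)$, $2\hat r_c=\alpha_2+\alpha_3-\alpha_1$ and $2\hat r_n=-\alpha_1-\alpha_2-\alpha_3$. The numbers $\xi_1>\xi_2>\xi_3>0$ are the roots of Euler's resolvent cubic
\begin{equation}\label{Cubic}
\xi(\xi-1)^2+4\e(Q^2\xi-M^2).
\end{equation}
Put
$$
U=\xi_1-\xi_3,\qquad V=\xi_1-\xi_2,\qquad W=U-V,\qquad s=\frac2{\e(r_+-r_-)} .
$$
From (\ref{Cubic}) we get $\xi_1+\xi_2+\xi_3=2$ and $U^2-UV+V^2=1-12\e Q^2$. Thus $p=(U,V,s)$ is an analytic system of coordinates on the set of black holes, which becomes
$$
\PP=\{0<V<U,\ \ U^2-UV+V^2\le1,\ \ s>0\}.
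$$
We shall also need the larger set
$$
\PP^*=\{0<V\le U,\ \ U^2-UV+V^2\le1,\ \ s\ge0\}.
$$
The face $U=V$ is the Nariai limit $\hat r_+=\hat r_-$. On $\PP^*$ we have $(2U-V)^2\le4-3V^2$, so that $\xi_3=(2+V-2U)/3>0$. Hence the $\hat r_j$ are analytic near $\PP^*$, and $\hat r_->\hat r_c$ there.

\subsection{The Liouville variable}

As in \cite{DN}, let $X=\int_{-\infty}^xa\in(0,A)$, so that $dX=dr/\sqrt\Pi$. With $\sqrt\e\,r=\hat r=\frac12(\hat r_++\hat r_-)-\frac12(\hat r_+-\hat r_-)\cos\theta$ and $D(\hat r)=(\hat r-\hat r_c)(\hat r-\hat r_n)$, we find
\begin{equation}\label{Theta}
dX=\frac{d\theta}{\sqrt{D(\hat r)}},\qquad \rho=\frac{s\,\hat r^2}{\sin\theta\sqrt{D(\hat r)}},\qquad \mu_\pm=\frac{s\,\hat r_\pm^2}{D(\hat r_\pm)} .
\end{equation}
These formulae make sense for $\theta\in\R$ and $p\in\PP^*$. They show that $\rho$ extends to an odd, $2A$-periodic meromorphic function of $X$ near $\R$, with poles on $A\mathbb Z$ and
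$$
\rho=\frac{\mu_-}X+O(X),\qquad \rho=\frac{\mu_+}{A-X}+O(A-X)
$$
near $0$ and $A$. Moreover $A$, $\mu_\pm$ and $\rho(AY)\sin\pi Y$ are holomorphic for $p$ in a complex neighbourhood of any compact subset of $\PP^*$ and $Y$ in a strip around $\R$. We fix the constant in $x$, and define $\Upsilon(p)$, by
$$
x=\mu_-\log X+o(1)\quad(X\to0),\qquad x=-\mu_+\log(A-X)+\Upsilon+o(1)\quad(X\to A).
$$

The Legendre reduction of $\int_{r_-}^{r_+}dr/\sqrt\Pi$ (see \cite{BF}) gives
\begin{equation}\label{Period}
A=2\int_0^{\pi/2}(U\cos^2\theta+V\sin^2\theta)^{-1/2}d\theta .
\end{equation}
So $A\to\infty$ as $V\to0$. Also $\mu_+\ge s/4$ by (\ref{Theta}), because $|\hat r_n|\le3\hat r_+$. Consequently
\begin{equation}\label{Proper}
\{p\in\PP^*:\ A\le C,\ \mu_+\le C\}\ \text{ is compact for every }C .
\end{equation}

\subsection{The scattering coefficients}

In terms of $\varphi=(\psi_1,i\psi_2)$, equation (\ref{Dirac}) reads
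\begin{equation}\label{System}
\frac{d\varphi}{dX}=(z\sigma_1+i\rho\sigma_3)\varphi .
\end{equation}
Let $\Phi_\pm$ be its matrix solutions asymptotic to $e^{ix\sigma_3}$ as $x\to\pm\infty$. For real $z$ they take values in $SU(1,1)$. Hence
$$
\Phi_+=\Phi_-\mathcal M,\qquad \mathcal M=\begin{pmatrix}\mathsf a&\bar{\mathsf b}\\ \mathsf b&\bar{\mathsf a}\end{pmatrix},\qquad |\mathsf a|^2-|\mathsf b|^2=1,
$$
and $T=1/\mathsf a$, $L=-i\mathsf b/\mathsf a$, $R=-i\bar{\mathsf b}/\mathsf a$. We set
$$
G=|\mathsf b|^2=|T|^{-2}-1,\qquad \G=\log G .
$$
Note that $LR=-GT^2$, and that each of $(T_j),(L_j),(R_j)$ implies $G(j)=\tilde G(j)$.

\section{Complexification of the radial variable}\label{Complex}

Let $\Delta(z)$ be the trace of the transfer matrix of (\ref{System}) over one period of the line $\Im X=\eta$, where $\eta>0$ is small. Integrals over this period are written $\oint$. In the $r$-plane the path is a loop around $[r_-,r_+]$.

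\begin{prop}\label{Trace}
For $p\in\PP$ and $z\in\R$,
\begin{equation}\label{TraceFormula}
\tfrac12\Delta(z)=\cosh\pi(\mu_+-\mu_-)+2G(z)\cosh\pi\mu_+\cosh\pi\mu_- .
\end{equation}
\end{prop}

\begin{proof}
By Frobenius' method, $\Phi_-=H(X)X^{i\mu_-\sigma_3}$, where $H$ is holomorphic near $0$ and $H(0)=I$. Since $\rho$ is odd, $\sigma_3\varphi(-X)$ is a solution whenever $\varphi$ is. Hence $H(-X)=\sigma_3H(X)\sigma_3$. The same holds at $X=A$. Put $D_\pm=\sigma_3e^{-\pi\mu_\pm\sigma_3}$. Continuing $\Phi_\pm$ above the real axis, we get for $0<X<A$
$$
\Phi_-(-X)=\sigma_3\Phi_-(X)D_-,\qquad \Phi_+(2A-X)=\sigma_3\Phi_+(X)D_+ .
$$
Therefore $\Phi_-(2A-X)=\Phi_-(-X)D_-^{-1}\mathcal MD_+\mathcal M^{-1}$, and
$$
\Delta=\operatorname{tr}\big(D_-^{-1}\mathcal MD_+\mathcal M^{-1}\big)=2|\mathsf a|^2\cosh\pi(\mu_+-\mu_-)+2|\mathsf b|^2\cosh\pi(\mu_++\mu_-).\qedhere
$$
\end{proof}

\begin{prop}\label{Laplace}
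There is a function $h(t,p)$, holomorphic near $[0,2]\times\PP^*$, such that
$$
\Delta(z)=e^{2Az}\Big(1+\int_0^2e^{-2Azt}h(t,p)\,dt\Big)+e^{-2Az}.
$$
\end{prop}

\begin{proof}
A constant conjugation exchanges $\sigma_1$ and $\sigma_3$. Put $\hat\rho(\tau)=A\rho(A(\tau+i\eta))$, which is holomorphic and bounded in a strip around $\R$. Expanding the transfer matrix in powers of $\hat\rho$, we get
$$
\Delta=2\cosh2Az+\sum_{m\ge1}(-1)^m\int_{0<\tau_1<\dots<\tau_{2m}<2}2\cosh\big(2Az(1-t)\big)\prod_j\hat\rho(\tau_j)\,d\tau ,
$$
where $t=\sum_j(\tau_{2j}-\tau_{2j-1})$. Write the $m$ gaps entering $t$ as $t\,b_j$, and the other $m+1$ gaps as $(2-t)b_j'$. Then $b$ and $b'$ run over standard simplices, and $d\tau=t^{m-1}(2-t)^m\,db\,db'\,dt$. Each $\tau_j$ is affine in $t$ with slope in $[-1,1]$. So the integral over $(b,b')$ is holomorphic for $t$ in a fixed neighbourhood of $[0,2]$, and it is bounded there by $C^m/((m-1)!\,m!)$. Summing over $m$, we obtain
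$$
\Delta=2\cosh2Az+\int_0^22\cosh(2Az(1-t))\,h_0(t)\,dt
$$
with $h_0$ holomorphic. It remains to take $h(t)=h_0(t)+h_0(2-t)$.
\end{proof}

\section{Large $z$ asymptotics of the scattering data}\label{Asymptotics}

We write $E(p,z)=\OO(z^{-m})$ if the following holds for every compact set $\K'\subset\PP^*$. The function $E$ extends holomorphically to $p$ in a complex neighbourhood of $\K'$ and to large $z$ with $|\arg z|<\pi/8$, and $|E|\le C|z|^{-m}$ there. By Cauchy's inequalities, we then have
\begin{equation}\label{Cauchy}
\big|\partial_z^l\big(E(p,z)-E(\tilde p,z)\big)\big|\le C_l\,|p-\tilde p|\,z^{-m-l}
\end{equation}
for $p,\tilde p\in\K'$ and $z$ real and large.

\subsection{The moduli}

\begin{prop}\label{Moduli}
Let $B=\log(4\cosh\pi\mu_+\cosh\pi\mu_-)$. There are functions $c_j(p)$, analytic near $\PP^*$, such that for every $m$
\begin{equation}\label{Expansion}
\G(z)=2Az-B+\sum_{j=1}^mc_jz^{-j}+\OO(z^{-m-1}).
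\end{equation}
Each $c_j$ is the integral $\oint\cdots dX$ of a universal polynomial in $\rho$ and its derivatives, and $c_1=-\frac12\oint\rho^2dX$. In particular $c_1=0$ on $\PP^*\setminus\PP$.
\end{prop}

\begin{proof}
Repeated integration by parts in Proposition \ref{Laplace} gives an expansion of $\log\Delta$. It is such that
\begin{equation}\label{Formal}
\exp\sum_{j\ge1}c_jz^{-j}=1+\sum_{j\ge0}\partial_t^jh(0,p)\,(2Az)^{-j-1}
\end{equation}
as formal series. By (\ref{TraceFormula}), $\G-\log\Delta+B$ is exponentially small. This proves (\ref{Expansion}).

To identify the $c_j$, exchange $\sigma_1$ and $\sigma_3$ again. The ratio $f$ of the two components of a solution satisfies $f'=-2zf+i\rho(1-f^2)$. For large real $z$, this equation has a periodic solution $f=O(1/z)$ on the line $\Im X=\eta$, and $\Delta=2\cosh\big(2Az+\oint i\rho f\big)$. It also has a formal solution $\sum f_jz^{-j}$, where $f_1=i\rho/2$ and each $f_j$ is a differential polynomial in $\rho$. The difference $g$ between $f$ and the $m$-th partial sum is periodic and satisfies $g'=-(2z+O(1/z))g+O(z^{-m})$. So $g=O(z^{-m-1})$, and $c_j=\oint i\rho f_j$.

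Finally, on $\PP^*\setminus\PP$ the function $\rho$ is a multiple of $1/\sin(\pi X/A)$, by (\ref{Theta}). Its square then has a periodic primitive.
\end{proof}

\subsection{The phases}

The leading terms below are those of \cite{DN}. What we need is the size of the remainder and its uniformity. Let $\gamma(\mu)=2\arg\Gamma(\frac12+i\mu)+2\mu\log2$.

\begin{prop}\label{Phases}
We have
$$
L=i\,e^{i\gamma(\mu_-)}z^{-2i\mu_-}\big(1+\OO(z^{-2})\big),\qquad
R=i\,e^{i\gamma(\mu_+)-2i\Upsilon}z^{-2i\mu_+}\big(1+\OO(z^{-2})\big).
$$
\end{prop}

\begin{proof}
The reflection $\varphi(x)\mapsto\sigma_2\varphi(-x)$ exchanges $L$ and $R$, so we only treat $L$. After rescaling $X$ and $z$ by $A$, we may suppose that $A=1$ and $|\arg z|\le\pi/4$. The upper left entry $y$ of $\Phi_+$ solves $y''=(z^2-q)y$, where $q=\rho^2-i\rho'$.

Let $Y\in(0,\frac12]$ be the distance to one of the two endpoints. Then $q=(\frac14-\nu^2)Y^{-2}+q_1(Y)$ with $q_1$ bounded. Here $\nu=\frac12-i\mu_-$ at the left end and $\nu=\frac12+i\mu_+$ at the right end. We let $p$ be complex, with $|\Re\nu-\frac12|\le\frac18$.

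Let $\mathsf k(t)=\sqrt tK_\nu(t)$ and $\mathsf j(t)=\sqrt tI_\nu(t)$, whose Wronskian is $1$. Put $\hat{\mathsf k}=e^t\mathsf k$ and $\hat{\mathsf j}=e^{-t}\mathsf j$. The standard asymptotics of Bessel functions \cite{Le} give $|\hat{\mathsf k}|\le C(1+|t|^{-1/8})$ and $|\hat{\mathsf j}|\le C$. As $t\to\infty$, both functions have nonzero limits, and $\mathsf k'/\mathsf k\to-1$, $\mathsf j'/\mathsf j\to1$. Write
$$
y=b_1\mathsf k(zY)+b_2\mathsf j(zY),\qquad \partial_Yy=z\big(b_1\mathsf k'(zY)+b_2\mathsf j'(zY)\big).
$$
Then $\partial_Yb_1=q_1y\,\mathsf j/z$ and $\partial_Yb_2=-q_1y\,\mathsf k/z$.

At the right end, $y$ is a multiple of $Y^{1/2-\nu}(1+O(Y^2))$, like $\sqrt YI_{-\nu}(zY)$. So the function $g_+=e^{-2zY}b_1/b_2$ satisfies
$$
\partial_Yg_+=-2zg_++z^{-1}q_1(\hat{\mathsf j}+g_+\hat{\mathsf k})^2,\qquad g_+(0)=\tfrac2\pi\sin\pi\nu .
$$
As long as $g_+$ is bounded, the last term is $O\big(|z|^{-1}(1+|zY|^{-1/4})\big)$. It then contributes $O(z^{-2})$ in Duhamel's formula. By a continuity argument $g_+$ stays bounded for large $z$, and $g_+(\frac12)=O(z^{-2})$. Hence $y'/y=-z(1+o(1))$ at $X=\frac12$.

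At the left end, it follows that $g_-=e^{2zY}b_2/b_1$ satisfies
$$
\partial_Yg_-=2zg_--z^{-1}q_1(\hat{\mathsf k}+g_-\hat{\mathsf j})^2,\qquad g_-(\tfrac12)=o(1).
$$
The same argument, run from $\frac12$ down to $0$, gives $g_-(0)=O(z^{-2})$. All these quantities are holomorphic in $(p,z)$.

Now let $p\in\PP$ and let $z$ be real. Near $X=0$, and up to $O(X^2)$, the function $y$ is a multiple of
$$
\sqrt X\big(I_{-\nu}(zX)-\Xi\,I_\nu(zX)\big),\qquad \Xi=1-\tfrac2\pi\sin(\pi\nu)\,g_-(0).
$$
On the other hand, $\Phi_+=\Phi_-\mathcal M$ gives $y=\mathsf aX^{1/2-\nu}+\mathsf b\frac z{2\nu}X^{1/2+\nu}+O(X^2)$. Comparing coefficients, we find
$$
\frac{\mathsf b}{\mathsf a}=-\Xi\,\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\Big(\frac z2\Big)^{2\nu-1},
$$
which is the claim.
\end{proof}

Since $T^2=-LR/G$, each $Z\in\{T,L,R\}$ has a continuous argument of the form
\begin{equation}\label{Arg}
\vartheta_Z(z)=\vartheta_Z^0-\mu_Z\log z+\OO(z^{-2}),\qquad \mu_L=2\mu_-,\quad\mu_R=2\mu_+,\quad\mu_T=\mu_++\mu_- .
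\end{equation}
Moreover $\vartheta_T^0=-\Upsilon+\frac12(\gamma(\mu_+)+\gamma(\mu_-))$, up to a constant multiple of $\pi$.

\section{An estimate valid for all black holes}\label{Apriori}

By (\ref{Expansion}), $z\G'-\G$ tends to $B$ for a given black hole. We now show that this quantity controls the parameters already at finite $z$. In this section $C$ denotes absolute constants.

\begin{prop}\label{Uniform}
There is an absolute constant $C_0$ such that, whenever $p\in\PP$, $z\ge C_0$ and $\G(z)>C_0$,
\begin{align}
2Az&\le\G(z)+\pi(\mu_++\mu_-)+C_0,\label{BoundA}\\
\min\{\mu_++\mu_-,\,z,\,\G(z)\}&\le C_0\big(z\G'(z)-\G(z)+C_0\big).\label{BoundMu}
\end{align}
\end{prop}

By continuity we may assume that $Q\ne0$. In the variable $u=1/r$ we have $dX=-du/a$ and
$$
a^2=P(u):=Q^2u^4-2Mu^3+u^2-\e .
$$
The roots of $P$ are $u_n<0<u_+<u_-<u_c$, and $|P'(u_\pm)|=2/\mu_\pm$. Its critical points are $0$, $u_1\in(u_+,u_-)$ and $u_2\in(u_-,u_c)$. In particular $Q^2<\frac98M^2$, and $a$ has a single maximum. We have $u_1+u_2=3M/(2Q^2)$ and $u_1u_2=1/(2Q^2)$. At $u=u_1$ and $u=u_2$,
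\begin{equation}\label{Critical}
P(u)=\tfrac12u^2(1-Mu)-\e,\qquad P''(u)=6Mu-4 .
\end{equation}
It follows that $\max a\le u_1\le 2u_1u_2/(u_1+u_2)=2/(3M)$.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{Mass}
If $z>0$ and $G(z)\ge1$, then $M\le2z$.
\end{lemma}

\begin{proof}
Otherwise $za\le\frac13$ everywhere. Let $\varphi$ be the first column of $\Phi_-$, and put $v_0=|\varphi_1|^2+|\varphi_2|^2$ and $v_2=2\Im(\varphi_1\bar\varphi_2)$. Then $|v_2|\le v_0$ and $\partial_xv_0=za\,\partial_xv_2$. So $w=v_0-za\,v_2$ satisfies $|\partial_x\log w|\le z|\partial_xa|/(1-za)$. Now $w(-\infty)=1$ and $w(+\infty)=1+2G$. Since $a$ has a single maximum, we get $1+2G\le(1-\frac13)^{-2}<3$, a contradiction.
\end{proof}

\begin{lemma}\label{Arcs}
Let $u_*\in\{0,u_2\}$. There is an arc going from $u_*$ to infinity in the upper half plane along which $t=-P(u)$ is positive and increasing. On this arc $v=\Im u$ increases, and
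$$
|du|\le3\,dv,\qquad |P'(u)|\le C\sqrt{t\,(1+M\sqrt t)} .
$$
\end{lemma}

\begin{proof}
Suppose that $v>0$ and $P(u)=-t<0$. Let $w_1,\dots,w_4$ be the numbers $(\bar u-u_j)/(u-u_j)$, where $u_j$ runs over the roots of $P$. They have modulus $1$ and product $1$. So $\sum_j(1-w_j)w_1\cdots w_{j-1}=0$, and
$$
\Big|\sum_j(1-w_j)\Big|\le\sum_{i<j}|1-w_i||1-w_j|\le\frac32\sum_j|1-w_j|^2=3\Re\sum_j(1-w_j).
$$
Since $\sum_j(1-w_j)=2ivP'/P$, this says that $|P'|\le3\Im P'$.

The point $u_*$ is a nondegenerate local minimum of $P$, with $P(u_*)<0$. So the arc starts vertically from $u_*$, and it then solves $du/dt=-1/P'$. The inequality just proved gives $|du|\le3\,dv$. Since $P'$ has only real zeros, the arc continues to infinity.

Put $\Omega=1+M\sqrt t$. By (\ref{Critical}), either $Mu_2\le2$ or $-P(u_2)\ge u_2^2/2$. Hence $|P''(u_*)|\le C\Omega$ for both choices of $u_*$. We also have $|P'''(u_*)|\le24M$, $P''''\le27M^2$ and $|u-u_*|\le3v$. Taylor's formula and the partial fraction expansion of $P'/P$ give respectively
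$$
|P'|\le C(\Omega v+Mv^2+M^2v^3),\qquad |P'|\le4t/v .
$$
If $v\le\sqrt{t/\Omega}$, then $Mv\le\sqrt\Omega$ and we use the first bound. Otherwise we use the second.
\end{proof}

\subsection{Proof of Proposition \ref{Uniform}}

\emph{Step 1: the contour.} The function $a=\sqrt P$ is single valued on $\C$ slit along $\{u\in\R:P(u)\ge0\}$. We take it positive on the upper side of $(u_+,u_-)$. The two arcs of Lemma \ref{Arcs} and their conjugates form two curves. On the curve through $0$ we have $a=i\sqrt t$, and we orient it downwards. On the curve through $u_2$ we have $a=-i\sqrt t$, and we orient it upwards.

Together they form a loop $\mathcal C$ around $[u_+,u_-]$, which closes up through $u=\infty$. We may compute $\Delta$ along $\mathcal C$. Indeed the coefficients of the system are $O(u^{-2})du$ at infinity, and the trace depends neither on the orientation nor on the sign of $a$. On $\mathcal C$,
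$$
\Re dX=|dv|/\sqrt t\ge\tfrac13|dX|,\qquad\int_{\mathcal C}dX=2A,\qquad \beta:=i\rho=\pm t^{-1/2}\in\R .
$$

\emph{Step 2: the WKB estimate.} Let $|\zeta-z|\le z/10$, and put $\omega=\sqrt{\zeta^2+\beta^2}$ and $\phi=\frac12\arctan(\beta/\zeta)$. Then $|\omega|^2\asymp z^2+\beta^2$ and $|\arg\omega|\le|\arg\zeta|$. It follows that $\Re(\omega\,dX)\ge\frac15|\omega||dX|$.

The rotation of angle $\frac\pi4-\phi$ diagonalizes $\zeta\sigma_1+\beta\sigma_3$. In the rotated frame, the components $\chi_1,\chi_2$ of a solution and their ratio $f=\chi_2/\chi_1$ satisfy
$$
d\log\chi_1=\omega\,dX-f\,d\phi,\qquad df=-2\omega f\,dX+(1+f^2)\,d\phi .
$$
We have $|d\phi|\le Cz|d\beta|/(z^2+\beta^2)$, and $\beta$ is monotone on each of the four arcs. So $\int_{\mathcal C}|d\phi|\le C$. Next, $|d\beta|/|dX|=|\beta||P'|/(2\sqrt t)$. Lemmas \ref{Mass} and \ref{Arcs} therefore give
$$
\frac{|d\phi|}{|\omega||dX|}\le C\,\frac{z|\beta|\,(1+z/|\beta|)^{1/2}}{(z^2+\beta^2)^{3/2}}\le\frac Cz .
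$$
If $C_0$ is large, then $|d\phi|\le\frac12\Re(\omega\,dX)$. So the Riccati flow along $\mathcal C$ is a M\"obius map sending the closed unit disc into its interior. Its fixed point yields a periodic solution with $|f|<1$, which is holomorphic in $\zeta$. We obtain
$$
\Delta(\zeta)=2\cosh\big(\Theta_0(\zeta)+E(\zeta)\big),\qquad \Theta_0=\int_{\mathcal C}\omega\,dX,\qquad E=-\int_{\mathcal C}f\,d\phi .
$$
Here $|E|\le C$, and so $|E'(z)|\le C/z$ by Cauchy's inequality.

The function $\Theta=\Re(\Theta_0+E)$ is positive. For real $\zeta$ we have $\Delta\ge2$ by (\ref{TraceFormula}), and so $\Delta=2\cosh\Theta$. Since $G(z)\ge1$, formula (\ref{TraceFormula}) now implies
\begin{equation}\label{Compare}
|\G(z)-\Theta(z)+\pi(\mu_++\mu_-)|\le\log8,\qquad \G'=\frac{\sinh\Theta}{\cosh\Theta-\cosh\pi(\mu_+-\mu_-)}\,\Theta' ,
\end{equation}
and the last fraction is at least $1$. Since $\Re\Theta_0(z)=\int_{\mathcal C}\sqrt{z^2+\beta^2}\,\Re dX\ge2Az$, this proves (\ref{BoundA}).

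\emph{Step 3: the classical action.} Let $z_*=1/\max a$. For $z>z_*$, the polynomial $z^2P-1$ has two zeros in $(u_+,u_-)$ and two real zeros outside $\mathcal C$. We have $\omega\,dX=-\sqrt{z^2P-1}\,du/P$, where the square root equals $\pm i$ at $u_\pm$. Shrinking $\mathcal C$ onto the cut and onto the poles $u_\pm$, we get
$$
\Theta_0(z)=\pi(\mu_++\mu_-)+\J(z),\qquad \J(z)=2\int_{za>1}\sqrt{z^2a^2-1}\,dx .
$$
As $\Re\Theta_0$ is increasing, it is at most $\pi(\mu_++\mu_-)$ on $(0,z_*]$. If $C_0$ is large, (\ref{Compare}) therefore forces $z>z_*$ and $|\G(z)-\J(z)|\le C$. Put
$$
\mathcal I=z\J'-\J=2\int_{za>1}\frac{dx}{\sqrt{z^2a^2-1}} .
$$
Then $z\Theta'\ge\mathcal I+\J-C>0$, and (\ref{Compare}) gives $z\G'-\G\ge\mathcal I-C$.

It remains to bound $\mathcal I$ from below. If $z\max a\le2$, then $\mathcal I\ge\J/3$, and (\ref{BoundMu}) follows. Suppose that $z\max a>2$. Since $0<(rF)'(r_-)<1-Q^2/r_-^2$, we have $P''\le2+12Q^2u^2\le14$ on $[u_+,u_-]$. Integrating $d(P'^2)=2P''dP$ from $u_\pm$, we get
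$$
|\partial_xa|=\tfrac12a|P'|\le a\,(1/\mu_\pm+3a)
$$
on the corresponding side of the maximum. The region $1<za<2$ on that side alone gives
$$
\mathcal I\ge\frac2{1/\mu_\pm+6/z}\int_1^2\frac{db}{b\sqrt{b^2-1}}\ge\frac1C\min\{\mu_\pm,z\}.
$$
This holds for both signs, and (\ref{BoundMu}) follows again. \qed

\begin{coro}\label{Compact}
Let $\K\subset\PP$ be compact. There are $n_\K$ and a compact set $\K'$, with $\K\subset\K'\subset\PP^*$, having the following property. If $p\in\K$, $\tilde p\in\PP$, and $G=\tilde G$ at two points $z_2>z_1\ge n_\K$, then $\tilde p\in\K'$.
\end{coro}

\begin{proof}
By (\ref{Expansion}), $\G(z)/z\to2A>0$ and $z\G'-\G\to B$ uniformly on $\K$. The function $(\tilde\G-\G)/z$ vanishes at $z_1$ and $z_2$. So it attains its maximum over $[z_1,z_2]$ at some $z<z_2$. At this point $\tilde\G\ge\G$ and $z\tilde\G'-\tilde\G\le z\G'-\G$. For large $n_\K$, inequality (\ref{BoundMu}) then bounds $\tilde\mu_++\tilde\mu_-$ in terms of $\K$ alone. Next, (\ref{BoundA}) at $z_1$ bounds $\tilde A$. We conclude by (\ref{Proper}).
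\end{proof}

\section{The asymptotic coefficients determine the black hole}\label{Invariants}

\subsection{A monotonicity property}

Put $t=U\cos^2\theta+V\sin^2\theta$ and
$$
e_1=\frac2A\int_0^{\pi/2}t^{1/2}d\theta,\qquad e_2=e_1-V,\qquad e_3=U-e_1 .
$$
For $0<V<U$ these three numbers are positive, and $e_2+e_3=W$. The classical differentiation formulae for complete elliptic integrals \cite{BF} read
\begin{equation}\label{Legendre}
\partial_UA=-\frac{e_3A}{2UW},\quad\partial_VA=-\frac{e_2A}{2VW},\quad\partial_U(Ae_1)=\frac{e_2A}{2W},\quad\partial_V(Ae_1)=\frac{e_3A}{2W}.
\end{equation}
Jensen's inequality gives $e_1\le(U+V)/2$. Moreover, $e_1$ is the mean of $t$ for the measure $dt/\sqrt{t(U-t)(t-V)}$ on $(V,U)$. This measure is invariant under $t\mapsto UV/t$, so $e_1>\sqrt{UV}$. These two bounds amount to
\begin{equation}\label{Ineq}
e_2\le e_3,\qquad e_2U>e_1e_3>e_3V .
\end{equation}

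\begin{lemma}\label{Formulae}
On $\PP$, set
$$
k_1=\frac{\alpha_1(\xi_1-1)}{\sqrt\e\,UV},\qquad k_2=\frac{\alpha_2(1-\xi_2)}{\sqrt\e\,VW}>0,\qquad k_3=\frac{\alpha_3(1-\xi_3)}{\sqrt\e\,UW}>0,\qquad\Sigma=k_2+k_3 .
$$
Then $\mu_\pm=\Sigma\pm k_1$, and
\begin{gather}
\frac{k_2^2}U-\frac{k_3^2}V=\frac{k_1^2}W,\label{Constraint}\\
c_1=A\,(e_1k_1^2+e_2k_2^2-e_3k_3^2)>0 .\label{C1}
\end{gather}
\end{lemma}

\begin{proof}
With $d=\alpha_2-\alpha_3$, the formula $\mu_\pm=2r_\pm^2/|\Pi'(r_\pm)|$ becomes
$$
2\sqrt\e\,UVd\,\mu_\pm=(\alpha_1\pm d)^2(\xi_1-\alpha_2\alpha_3\mp\alpha_1d)=\big[\xi_1^2-\xi_1(d^2+\alpha_2\alpha_3)-d^2\alpha_2\alpha_3\big]\pm2\alpha_1d\,(\xi_1-1).
$$
The bracket times $\alpha_2+\alpha_3$ equals $\alpha_2(\xi_1-W)U+\alpha_3(\xi_1+W)V$. Since $\xi_1-W=2(1-\xi_2)$ and $\xi_1+W=2(1-\xi_3)$, we get $\mu_\pm=\Sigma\pm k_1$.

Differentiating the roots of (\ref{Cubic}) in $\e$ at fixed $M$ and $Q$, we find
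$$
\partial_\e\xi_1=UVk_1^2,\qquad\partial_\e\xi_2=-VWk_2^2,\qquad\partial_\e\xi_3=UWk_3^2 .
$$
The sum of these three derivatives is zero, which is (\ref{Constraint}). Next, $2A=\oint\Pi^{-1/2}dr$ and $\oint\rho^2dX=\oint r^4\Pi^{-3/2}dr$. So $c_1=-2\partial_\e A$. The formula in (\ref{C1}) then follows from (\ref{Legendre}) and $e_3V+e_2U=e_1W$. Positivity follows from $k_2^2\ge Uk_3^2/V$ and (\ref{Ineq}).
\end{proof}

\begin{prop}\label{Monotone}
The map $(A,\Sigma,k_1^2,c_1):\PP\to\R^4$ is an injective immersion.
\end{prop}

\begin{proof}
Fix $A$, $\Sigma$ and $k_1^2$. By (\ref{Period}), the level curve of $A$ in $\{0<V<U\}$ is parametrized by $m=W/U\in(0,1)$. Equation (\ref{Constraint}) has a solution with $k_2,k_3>0$ and $k_2+k_3=\Sigma$ exactly when $m>k_1^2/\Sigma^2$. This solution is unique and depends smoothly on $(A,\Sigma,k_1^2,m)$. So (\ref{C1}) defines $c_1$ as a function of $m$ on an interval. We claim that $\partial_mc_1>0$.

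Consider the flow $\dot U=e_2U$, $\dot V=-e_3V$. By (\ref{Legendre}) it preserves $A$. Moreover $\dot W=e_1W$, $\dot m=mV>0$, and
$$
2W\dot e_1=e_2^2U-e_3^2V,\qquad2\dot e_2=e_1e_2+e_3V,\qquad2\dot e_3=e_1e_3+e_2U .
$$
This is a form of the Darboux-Halphen system. It implies
$$
2(W\dot e_1+U\dot e_2)=e_2^2U+e_1^2W,\qquad2(U\dot e_2-V\dot e_3)=e_2^2U+e_3^2V .
$$
Differentiate (\ref{Constraint}) with $\dot k_3=-\dot k_2$, and use it to eliminate $k_2^2$. This gives
$$
2\dot k_2\Big(\frac{k_2}U+\frac{k_3}V\Big)=\frac{Wk_3^2}V-\frac{Vk_1^2}W .
$$
Now differentiate (\ref{C1}) and eliminate $k_2^2$ again. We obtain
$$
\frac{2\dot c_1}A=\frac{k_1^2}W\big(e_2^2U+e_1^2W-2\varkappa V\big)+\frac{k_3^2}V\big(e_2^2U+e_3^2V+2\varkappa W\big),\qquad
\varkappa=\frac{e_2k_2+e_3k_3}{k_2/U+k_3/V}>0 .
$$
The second term is positive. As for the first, $\varkappa$ is a weighted mean of $e_2U$ and $e_3V$, so $\varkappa\le e_2U$ by (\ref{Ineq}). Using $V=e_1-e_2$, $e_1W=e_2U+e_3V$ and (\ref{Ineq}), we get
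$$
e_2^2U+e_1^2W-2\varkappa V\ \ge\ 3e_2^2U+e_1(e_3V-e_2U)\ =\ 3e_2^2U+e_1^2(e_3-e_2)-2e_1e_2e_3\ >\ 0 .
$$
This proves the claim.

Thus $(A,\Sigma,k_1^2,c_1)$ determines $m$, hence $U$, $V$ and $k_2$, hence $\e$ and $p$. By the implicit function theorem, these are locally smooth functions of the four data. So the map is also an immersion.
\end{proof}

\subsection{Two families of invariants}

\begin{coro}\label{WithPhase}
For each $Z\in\{T,L,R\}$, the map $\Psi_Z=(A,B,c_1,\mu_Z)$ is an injective immersion on $\PP$.
\end{coro}

\begin{proof}
We have $e^B=4\cosh\pi\mu_+\cosh\pi\mu_-=2\cosh2\pi\Sigma+2\cosh2\pi k_1$. Recall that $\mu_\pm>0$, and that $\cosh2\pi k_1$ has a positive derivative with respect to $k_1^2$. So in each case $(\Sigma,k_1^2)$ is a smooth function of $(B,\mu_Z)$, and Proposition \ref{Monotone} applies.
\end{proof}

\begin{prop}\label{WithoutPhase}
There is an absolute constant $N_0$ such that $\Psi_0=(A,B,c_1,\dots,c_{N_0})$ is an injective immersion on $\PP$.
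\end{prop}

\begin{proof}
Suppose first that $A$, $B$ and all the $c_j$ agree at $p$ and $\tilde p$. By (\ref{Formal}), the analytic functions $h(\cdot,p)$ and $h(\cdot,\tilde p)$ have the same Taylor series at $0$. So $\Delta\equiv\tilde\Delta$ by Proposition \ref{Laplace}. Since $G(0)=0$, we have $\Delta(0)=2\cosh2\pi k_1$. Hence $k_1^2$ is the same at both points. Then $B$ gives $\Sigma$, and $p=\tilde p$ by Proposition \ref{Monotone}.

In the same way, a tangent vector that annihilates $A$, $B$ and all the $c_j$ annihilates successively $h$, $\Delta(0)$, $k_1^2$ and $\Sigma$. So it is zero.

It remains to reduce to finitely many $c_j$. Let $\mathcal A$ be the $\C$-algebra of functions on $\PP$ generated by $M$, $Q^2$, $\e^{\pm1}$, the inverse of the discriminant of $\Pi$, and the integrals
$$
J_{i,l}=\oint r^i\,\Pi^{-l/2}dr,\qquad0\le i\le3,\quad l=1,2 .
$$
This algebra contains $J_{i,l}$ for all $i\ge0$ and $l\ge1$. Indeed, for $l\ge3$ we write $r^i=w_1\Pi+w_2\Pi'$ by B\'ezout's identity and integrate by parts, which lowers $l$ by $2$. For $l=2$ we lower $i$ by Euclidean division, and for $l=1$ we use $\oint(r^{i}\Pi^{1/2})'dr=0$.

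Now $\rho=r^2\Pi^{-1/2}$ and $\partial_X=\Pi^{1/2}\partial_r$. So Proposition \ref{Moduli} shows that $\mathcal A$ contains the $c_j$ and their derivatives in $M,Q^2,\e$. By Hilbert's basis theorem, the ideal of $\mathcal A\otimes\mathcal A$ generated by the $c_j\otimes1-1\otimes c_j$ is generated by those with $j\le N_0$, for some $N_0$. After increasing $N_0$, the same is true of the submodule of $\mathcal A^3$ generated by the gradients $\nabla c_j$. Hence the conditions for $j\le N_0$ imply those for all $j$, both for pairs of points and for tangent vectors.
\end{proof}

\section{The inverse scattering problem}\label{Inverse}

\subsection{Proof of Theorems \ref{Main} and \ref{Phaseless}}

Let $p\in\K$ and $\tilde p\in\PP$ describe the two black holes. In all cases $G=\tilde G$ at two points at least, both $\ge n_0$. We take $n_0\ge n_\K$, so that $\tilde p\in\K'$ by Corollary \ref{Compact}. From now on the constants depend only on $\K$. We write $\delta f=f(p)-f(\tilde p)$ and $d=|p-\tilde p|$.

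Let $\Psi$ be one of the maps $\Psi_T,\Psi_L,\Psi_R,\Psi_0$. We claim that
\begin{equation}\label{Lower}
d\le C\,|\delta\Psi|\qquad\text{on }\K\times\K' .
\end{equation}
If not, there are pairs with $|\delta\Psi|/d\to0$, converging to some $(p_\infty,\tilde p_\infty)$. Then $\Psi(p_\infty)=\Psi(\tilde p_\infty)$. Since $c_1>0$ on $\PP$ and $c_1=0$ on $\PP^*\setminus\PP$, we have $\tilde p_\infty\in\PP$. By injectivity $\tilde p_\infty=p_\infty$. A limit of the unit vectors $(p-\tilde p)/d$ then lies in the kernel of the differential of $\Psi$ at $p_\infty$, which is impossible.

It now suffices to prove $|\delta\Psi|\le Cd/n_0$ for one of these maps. Indeed, (\ref{Lower}) then gives $d=0$ when $n_0$ is large.

\emph{The moduli.} Put $\tau=1/z$. By (\ref{Expansion}) and (\ref{Cauchy}),
\begin{equation}\label{Poly}
\tau\,\delta\G=2\,\delta A-\delta B\,\tau+\sum_{j=1}^m\delta c_j\,\tau^{j+1}+\mathcal E(\tau),\qquad|\mathcal E^{(l)}(\tau)|\le C_l\,d\,\tau^{m+2-l}.
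\end{equation}
All the coefficients are $O(d)$. Suppose that $\delta\G$ has $m+2$ zeros $z\ge n_0$. By Rolle's theorem, each derivative of (\ref{Poly}) of order at most $m+1$ vanishes somewhere in $(0,1/n_0]$. Hence
\begin{equation}\label{Rolle}
|\delta A|+|\delta B|+\sum_{j=1}^m|\delta c_j|\le Cd/n_0 .
\end{equation}
Taking $m=N_0$ and $\Psi=\Psi_0$ proves Theorem \ref{Phaseless}, with $N=N_0+2$.

\emph{The phases.} Suppose that $(Z_n)$ and $(Z_{n+1})$ hold. Then the increments $\vartheta_Z(n+1)-\vartheta_Z(n)$ of the two black holes agree modulo $2\pi$. Both are $O(1/n)$ by (\ref{Arg}), so they are equal. By (\ref{Arg}) and (\ref{Cauchy}), $\delta\mu_Z\log(1+1/n)=O(dn^{-3})$. Thus
\begin{equation}\label{Mu}
|\delta\mu_Z|\le Cd\,n^{-2}.
\end{equation}

In cases (i)--(iii) of Theorem \ref{Main}, we combine (\ref{Mu}) with (\ref{Rolle}) for $m=1$. This gives $|\delta\Psi_Z|\le Cd/n_0$.

In case (iv), inequality (\ref{Mu}) holds for both $L$ and $R$. So $\delta\mu_\pm=O(dn^{-2})$, and therefore $\delta B=O(dn^{-2})$. Apply Rolle's theorem to (\ref{Poly}) with $m=1$. There is $\tau$ between $1/(n+1)$ and $1/n$ such that
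$$
-\delta B+2\tau\,\delta c_1=O(d\tau^2).
$$
Hence $\delta c_1=O(d/n)$. Evaluating (\ref{Poly}) at $\tau=1/n$ gives $\delta A=O(d/n)$. Thus $|\delta\Psi_L|\le Cd/n_0$, and Theorem \ref{Main} is proved. \qed

\subsection{Proof of Theorem \ref{Optimal}}

(a) The map $p\mapsto T(n)\in\C$ is continuous. By invariance of domain, it is not injective on any nonempty open subset of $\R^3$. If $T(n)=\tilde T(n)$, then $|L(n)|=|\tilde L(n)|$, so $(L_n)$ holds for some $c$. Then $(R_n)$ follows from $LR=-GT^2$, or trivially if $G(n)=0$.

(b) We first construct pairs of black holes with the same $A,\mu_+,\mu_-$. Take the level curve of $A$ through $(U,V)=(\frac34,\frac14)$. At this point $\xi_1=1$, that is $Q^2=M^2$; let $m_0$ be the value of $m$ there. For $0<m<m_0$ we have $U<\frac34$, so these points are admissible. We also have $U+V<1$, since $\dot U+\dot V>0$ by (\ref{Ineq}). As $\xi_1-1=(U+V-1)/3$, the analytic function $k_1/\Sigma$ is negative on $(0,m_0)$. It does not depend on $s$, and it vanishes at $m=0$ and at $m=m_0$.

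The ratio $\Upsilon/\Sigma$ is also independent of $s$, and it is continuous on $[0,m_0]$. We claim that it takes different values at the two ends. Put $w(X)=\frac A{\pi\Sigma}\sin(\pi X/A)$. At $m=0$ we have $a=w$. At $m=m_0$ the polynomial $P$ is symmetric about $u_1$, so $a$ is symmetric about $X=A/2$, and $\partial_Xa(0)=1/\Sigma$. Moreover $\partial_X^2a=\frac12P''(u)\,a$, and $P''(u)$ is strictly decreasing for $0<X<A/2$. The Wronskian $a'w-aw'$ vanishes at $0$ and at $A/2$, and its derivative is $(\frac12P''+\pi^2/A^2)\,aw$. It is therefore positive in between, so that $a>w$ on $(0,A)$. The claim follows, because
$$
\Upsilon=\lim_{\eta\to0}\Big(\int_\eta^{A-\eta}\frac{dX}a+2\Sigma\log\eta\Big).
$$

Choose a negative regular value of $k_1/\Sigma$ close to $0$. It is attained at a point near $m=0$ and at a point near $m=m_0$, and $\Upsilon/\Sigma$ differs at these two points. Letting $s$ vary, we get two disjoint curves $p(\Sigma)$ and $\tilde p(\Sigma)$, $\Sigma>0$, in the interior of $\PP$. They have the same $(A,\mu_+,\mu_-)$, and $\Upsilon-\tilde\Upsilon$ is a nonzero multiple of $\Sigma$. Along both curves $(A,\mu_+,\mu_-)$ is a local diffeomorphism. So is $(A,B,\mu_Z)$ for each $Z$, because $\mu_+\ne\mu_-$. Let $I$ be a compact interval of values of $\Sigma$ on which $\Upsilon-\tilde\Upsilon$ varies by $3\pi$. Let $\K$ be a compact neighbourhood of $p(I)\cup\tilde p(I)$.

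For $n'>n$, consider the map
$$
\mathcal D=\Big(\frac{\G(n')-\G(n)}{2(n'-n)},\ \ \frac{n\G(n')-n'\G(n)}{n'-n},\ \ -\frac{\vartheta_Z(n')-\vartheta_Z(n)}{\log(n'/n)}\Big).
$$
By (\ref{Expansion}), (\ref{Arg}) and the mean value theorem, $\mathcal D=(A,B,\mu_Z)+O(1/n)$ in $C^1(\K)$, uniformly in $n'$. For large $n$, the implicit function theorem provides a continuous curve $p^\sharp(\Sigma)=\tilde p(\Sigma)+O(1/n)$, $\Sigma\in I$, with $\mathcal D(p^\sharp(\Sigma))=\mathcal D(p(\Sigma))$.

The black holes $p(\Sigma)$ and $p^\sharp(\Sigma)$ are distinct, and their coefficients $Z(n)$, $Z(n')$ agree up to a common phase. For $Z=L$ or $R$, this phase is absorbed in $c$. For $Z=T$, formula (\ref{Arg}) shows that it equals $\tilde\Upsilon-\Upsilon+O(n^{-1}\log n)$, up to a constant. So it sweeps an interval of length greater than $2\pi$ as $\Sigma$ runs over $I$. Hence it lies in $2\pi\mathbb Z$ for some $\Sigma\in I$, and then $(T_n)$ and $(T_{n'})$ hold. \qed

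\end{document}
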